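\documentclass{birkjour}
\usepackage{hyperref,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular integral operators with groups of shifts]
{Fredholm Criteria for Singular Integral\\
Operators with Groups of Shifts\\
and Quasicontinuous Data}
\author{Claude}
\date{Autonomous unpublished manuscript}


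\begin{abstract}
Let $G_+$ and $G_-$ be groups of increasing bi-Lipschitz homeomorphisms of
$\mR_+$ with quasicontinuous derivatives and arbitrary sets of fixed points.
Let $A_\pm$ belong to the Banach algebra generated by the shifts from $G_\pm$
and by quasicontinuous matrix functions. We prove that the singular integral
operator
\[
A_+P_++A_-P_-
\]
is Fredholm on $L^p(\mR_+,\mC^m)$, $1<p<\infty$, if $A_\pm$ are invertible and
an explicit matrix symbol does not degenerate. These conditions are necessary
for all such operators if and only if neither group has a domain of expansion.
In particular, they are necessary for all amenable groups. The same holds for
semi-Fredholmness. We show that necessity can fail for finitely many smooth
slowly oscillating shifts, and for real coefficients we give a criterion valid
for all groups.
\end{abstract}
\maketitle

\section{Introduction}
For a Banach space $X$, we write $\cB(X)$ for the algebra of bounded operators
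on $X$, $\cK(X)$ for the ideal of compact operators, and $A\simeq B$ if
$A-B\in\cK(X)$. An operator $A$ is \textit{$n$-normal} if it has closed image
and finite-dimensional kernel, \textit{$d$-normal} if $A^*$ is $n$-normal, and
\textit{Fredholm} if it has both properties. It is \textit{left} (resp.\
\textit{right}) \textit{Fredholm} if $BA\simeq I$ (resp.\ $AB\simeq I$) for
some $B\in\cB(X)$.

Fix $1<p<\infty$ and $m\in\mN$. Put $\mR_+:=(0,\infty)$,
$L^p_m:=L^p(\mR_+,\mC^m)$, $\cB:=\cB(L_m^p)$, and $\cK:=\cK(L_m^p)$. The
operators
\[
(Sf)(t):=\frac{1}{\pi i}\,\mathrm{p.v.}\!\int_0^\infty
\frac{f(\tau)}{\tau-t}\,d\tau,
\quad
(Rf)(t):=\frac{1}{\pi i}\int_0^\infty\frac{f(\tau)}{\tau+t}\,d\tau,
\]
and $P_\pm:=(I\pm S)/2$ belong to $\cB$. By a \textit{shift} we mean an
increasing bi-Lipschitz map $\alpha$ of $\mR_+$ onto itself. It defines an
invertible operator $W_\alpha f:=f\circ\alpha$ on $L^p_m$.

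For the classical theory of singular integral operators with shifts we refer to
Kravchenko and Litvinchuk \cite{KL94}. A.~Karlovich, Yu.~Karlovich, and Lebre
\cite[Theorem~1.2]{KKL11a} proved that the scalar operator
\begin{equation}\label{eq:binomial}
(aI-bW_\alpha)P_++(cI-dW_\alpha)P_-
\end{equation}
is Fredholm if its two functional coefficients are invertible and a function
attached to the endpoints $0$ and $\infty$ has no zeros. They assumed that
$a,b,c,d,\alpha'$ are continuous and slowly oscillating and that $\alpha$ has
no fixed points in $\mR_+$. They proved the converse in \cite{KKL11b}, and
treated binomial coefficients with two different shifts, including the index,
in \cite{KKL17a,KKL17b}. Fern\'andez-Torres and Yu.~Karlovich \cite{FTK17}
replaced the binomials by absolutely convergent series. The most general
criteria of this kind known to us are those of \cite{KKL18a,KKL18b}. They
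cover semi-Fredholmness and weighted Cauchy operators, but each functional
coefficient is still a scalar absolutely convergent series in the powers of one
slowly oscillating shift without fixed points in $\mR_+$.

Larger groups of shifts have been studied under other hypotheses. For $p=2$,
$C^*$-algebra methods apply to amenable groups, under conditions on the fixed
points, and allow piecewise slowly oscillating or piecewise quasicontinuous
coefficients; see \cite{AL94,BFK07,BFK18}. For general $p$, groups of
subexponential growth and piecewise continuous data were considered in
\cite{KS04}. Mellin pseudodifferential operators with quasicontinuous symbols
were studied in \cite{K21}.

Our aim is to determine exactly for which groups of shifts the criterion of
\cite{KKL11a,KKL11b} remains true. We work for every $p$, with norm closed
algebras, with matrix coefficients and derivatives of shifts that need not be
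continuous, and with no assumption on fixed points. The answer is given by a
measure-theoretic property of the action.

We first describe the data. Let $SO(\mR_+)$ be the $C^*$-algebra of bounded
continuous functions on $\mR_+$ whose oscillation on $[r,2r]$ tends to zero as
$r\to0$ and as $r\to\infty$. Let $\Delta$ be the set of its characters that
vanish on all compactly supported functions. This is the union of the fibers of
the maximal ideal space over $0$ and $\infty$. For a bounded interval $J$, put
\[
\mo(a,J):=\frac{1}{|J|^2}\int_J\int_J|a(t)-a(\tau)|\,dt\,d\tau,
\]
where $|J|$ is the Lebesgue measure of $J$. Let $\mI:=(0,1)$, and let $QC(\mI)$
be the $C^*$-algebra of all $a\in L^\infty(\mI)$ such that $\mo(a,J)\to0$
uniformly in $J\subset\mI$ as $|J|\to0$. With $\eta(y):=y/(1-y)$, define the
\textit{quasicontinuous functions and shifts} by
\[
\begin{split}
QC(\mR_+)&:=\{a\in L^\infty(\mR_+):a\circ\eta\in QC(\mI)\},
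\\
QCS(\mR_+)&:=\{\alpha:\alpha\text{ is a shift and }\alpha'\in QC(\mR_+)\}.
\end{split}
\]
We will see that $SO(\mR_+)\subset QC(\mR_+)$, that $QCS(\mR_+)$ is a group,
and that for $a\in QC(\mR_+)$ and $\alpha\in QCS(\mR_+)$ the functions
\[
a^\natural(t):=\frac1t\int_0^t a(\tau)\,d\tau,
\quad
\omega_\alpha(t):=\log\frac{\alpha(t)}{t}
\]
belong to $SO(\mR_+)$. For $\xi\in\Delta$ we write $a(\xi):=\xi(a^\natural)$,
which equals $\xi(a)$ if $a\in SO(\mR_+)$. For matrix functions this notation
is understood entrywise.

For a subgroup $G$ of $QCS(\mR_+)$, let $\fA(G)$ be the closure in $\cB$ of the
algebra of finite sums
\begin{equation}\label{eq:finite-sums}
\sum_j a_jW_{\alpha_j},\quad a_j\in QC(\mR_+)^{m\times m},\quad\alpha_j\in G.
\end{equation}
Let $\cF$ be the Banach algebra generated by $\fA(QCS(\mR_+))$, $S$, and $\cK$.
It contains $R$. Let $\cH$ be its closed two-sided ideal generated by $R$ and
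$\cK$. For each $(\xi,x)\in\Delta\times\mR$ there is a continuous homomorphism
$\sigma_{\xi,x}:\cF\to\mC^{m\times m}$ that vanishes on $\cK$ and satisfies
\begin{equation}\label{eq:symbol}
\begin{gathered}
\sigma_{\xi,x}(aI)=a(\xi),\quad
\sigma_{\xi,x}(W_\alpha)=e^{i\omega_\alpha(\xi)(x+i/p)},
\\
\sigma_{\xi,x}(S)=\coth[\pi(x+i/p)]
\end{gathered}
\end{equation}
(Theorem~\ref{th:symbol}). Here numbers are identified with scalar matrices.

For a finite set $F$ of shifts and measurable sets $E\subset Y\subset\mR_+$,
put
\[
\partial_F^YE:=\Big(Y\cap\bigcup_{\alpha\in F}\alpha(E)\Big)\setminus E.
\]
We call a group $G$ of shifts \textit{expanding} if there are a set $Y$ with
$0<|Y|<\infty$, a finite set $F\subset G$, and $\kappa>0$ such that
\begin{equation}\label{eq:expansion}
|\partial_F^YE|\ge\kappa|E|
\quad\text{for all measurable }E\subset Y\text{ with }|E|\le|Y|/2.
\end{equation}
In the terminology of Li, Vigolo, and Zhang \cite{LVZ}, such a set $Y$ is a
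\textit{domain of expansion}. The notion comes from the theory of strongly
ergodic actions; see also \cite{BIS17,M18}. A group that is amenable as a
discrete group is never expanding (Lemma~\ref{le:amenable}). This covers all
abelian and solvable groups and all groups of subexponential growth.

Our main result is the following.

\begin{thm}\label{th:main}
Let $G_+$ and $G_-$ be subgroups of $QCS(\mR_+)$. For the operator
\begin{equation}\label{eq:def-N}
N:=A_+P_++A_-P_-+H,\quad A_\pm\in\fA(G_\pm),\quad H\in\cH,
\end{equation}
acting on $L^p_m$, consider the conditions:
\begin{enumerate}
\item[{\rm(i)}] $A_+$ and $A_-$ are invertible;
\item[{\rm(ii)}] $\det\sigma_{\xi,x}(N)\ne0$ for all
$(\xi,x)\in\Delta\times\mR$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[{\rm(a)}] Conditions {\rm(i)} and {\rm(ii)} imply that $N$ is Fredholm.
\item[{\rm(b)}] If $G_+$ and $G_-$ are non-expanding, in particular if they
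are amenable, then $N$ is Fredholm if and only if {\rm(i)} and {\rm(ii)} hold.
\item[{\rm(c)}] If $G_+$ or $G_-$ is expanding, then there are finite sums
$A_\pm\in\fA(G_\pm)$ of the form \eqref{eq:finite-sums} such that
$A_+P_++A_-P_-$ is Fredholm and {\rm(i)} fails.
\end{enumerate}
All three statements remain true if the pair of words (Fredholm, invertible) is
replaced by any of the pairs ($n$-normal, bounded below), ($d$-normal,
surjective), (left Fredholm, left invertible), (right Fredholm, right
invertible).
\end{thm}

No condition is imposed on the group generated by $G_+$ and $G_-$ together.
For the operator \eqref{eq:binomial}, $\sigma_{\xi,x}(N)$ is the function
$n_\xi(x)$ of \cite{KKL11a}. The weighted Cauchy operators
$t^\gamma St^{-\gamma}I$, $0<1/p+\operatorname{Re}\gamma<1$, differ from $S$ by
elements of $\cH$ (see Lemma~\ref{le:ideal}). Hence the Fredholm and
semi-Fredholm criteria of \cite{KKL11a,KKL11b,KKL17a,FTK17,KKL18a,KKL18b} fall
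within the case of $m=1$ and cyclic groups $G_\pm$. For a non-expanding group
$G$, part~(b) applies to every operator in the Banach algebra generated by
$\fA(G)$, $S$, and $\cK$ (Corollary~\ref{co:algebra}).

Expanding groups do occur, and condition (i) can fail to be necessary even for
smooth data from the classes used in \cite{KKL11a}.

\begin{thm}\label{th:example}
There is a finite sum $A=\sum_ja_jW_{\alpha_j}$ such that $A=AP_++AP_-$ is
Fredholm on $L^p(\mR_+)$ with one-dimensional kernel and cokernel. The
coefficients $a_j$ are real $C^\infty$ functions with finite limits at $0$ and
$\infty$. The shifts $\alpha_j$ are $C^\infty$ diffeomorphisms that are linear
near $0$ and near $\infty$ and have no fixed points in $\mR_+$.
\end{thm}

For real coefficients, a modified criterion holds for all groups.

\begin{thm}\label{th:real}
Let $N$ be given by \eqref{eq:def-N} with $G_\pm=QCS(\mR_+)$, and suppose that
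$A_\pm$ map $\mR^m$-valued functions to $\mR^m$-valued functions. Then $N$ is
Fredholm (resp.\ $n$-normal, $d$-normal) if and only if $A_+$ and $A_-$ are
Fredholm (resp.\ $n$-normal, $d$-normal) and condition {\rm(ii)} holds.
\end{thm}

The plan of the paper is as follows. Section~\ref{sec:QC} deals with
quasicontinuous functions and shifts. In Section~\ref{sec:symbol} we describe
the ideal $\cH$ and construct the symbol. Section~\ref{sec:sufficiency} gives
the sufficient conditions. There we adapt from \cite{KKL11a} the idea of using
the commutative algebra generated, modulo $\cK$, by the operators $cR$ with
$c\in SO(\mR_+)$.

Section~\ref{sec:necessity} contains the main new argument. Conjugation by the
usual modulations $t^{ix}$ multiplies $W_\alpha$ by $e^{ix\omega_\alpha}$, so
in general it does not recover $A_\pm$ from $N$. We replace the modulations by
functions with values $\pm1$ that tend weakly to zero and are almost invariant
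under the group. No invertibility criterion for functional operators is then
needed. Section~\ref{sec:expanding} treats expanding groups by combining a
spectral gap with a theorem of Wolff on quasicontinuous functions. The three
theorems above are proved in Section~\ref{sec:proofs}.

We do not compute the index of $N$, and we do not know whether
Theorem~\ref{th:real} extends to complex coefficients.

\section{Quasicontinuous functions and shifts}\label{sec:QC}
\subsection{Averages of quasicontinuous functions}
Let $\theta$ be an increasing bi-Lipschitz function on $J$ with
$\operatorname{ess\,sup}\theta'\le\lambda\operatorname{ess\,inf}\theta'$. A
change of variables gives
\begin{equation}\label{eq:mo}
\mo(a\circ\theta,J)\le\lambda^2\mo(a,\theta(J)).
\end{equation}

\begin{lem}\label{le:averages}
\begin{enumerate}
\item[{\rm(a)}] If $a\in SO(\mR_+)$, then $a\in QC(\mR_+)$ and $a-a^\natural$
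tends to zero at $0$ and $\infty$.
\item[{\rm(b)}] If $a\in QC(\mR_+)$, then $a^\natural\in SO(\mR_+)$ and, for
every $\lambda>1$,
\begin{equation}\label{eq:averages}
\lim_{r\to s}\int_0^\lambda|a(rt)-a^\natural(r)|\,dt=0
\quad(s\in\{0,\infty\}).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $J=[y_1,y_2]\subset\mI$ and $0<\eps<1$. The set $J\cap[\eps y_2,y_2]$
has measure at least $(1-\eps)|J|$, and the oscillation of $a\circ\eta$ on it
tends to zero as $y_2\to0$. Thus $\mo(a\circ\eta,J)\to0$ as $y_2\to0$. The
endpoint $1$ is treated in the same way, and away from the endpoints
$a\circ\eta$ is uniformly continuous. Hence $a\in QC(\mR_+)$. The second
assertion follows from $a^\natural(r)=\int_0^1a(rt)\,dt$ by dominated
convergence.

(b) Put $\theta_r(t):=\eta^{-1}(rt)=rt/(1+rt)$ and $J:=[1/\lambda,\lambda]$.
Then $\sup_J\theta_r'\le\lambda^4\inf_J\theta_r'$, and $|\theta_r(J)|\to0$ as
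$r\to s$. By \eqref{eq:mo}, $\mo(a(r\,\cdot),J)\to0$. Since $a$ is bounded and
$\lambda$ is arbitrary,
\[
\lim_{r\to s}\int_0^\lambda\int_0^\lambda|a(rt)-a(r\tau)|\,dt\,d\tau=0
\]
for every $\lambda>1$. This yields \eqref{eq:averages}. The function
$a^\natural$ is bounded and continuous, and for $\tau\in[1,2]$,
\[
|a^\natural(r\tau)-a^\natural(r)|\le\int_0^2|a(rt)-a^\natural(r)|\,dt.
\]
Therefore $a^\natural\in SO(\mR_+)$.
\end{proof}

\subsection{Properties of quasicontinuous shifts}
\begin{lem}\label{le:shifts}
Let $\alpha\in QCS(\mR_+)$ and
$\widetilde\alpha:=\eta^{-1}\circ\alpha\circ\eta$. Then
$\omega_\alpha\in SO(\mR_+)$, the map $\widetilde\alpha$ is bi-Lipschitz,
$\widetilde\alpha'\in QC(\mI)$, and $a\circ\alpha^{\pm1}\in QC(\mR_+)$ for all
$a\in QC(\mR_+)$. The set $QCS(\mR_+)$ is a group.
\end{lem}
\begin{proof}
The function $\alpha(t)/t=(\alpha')^\natural(t)$ belongs to $SO(\mR_+)$ and has
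a positive lower bound. Hence $\omega_\alpha\in SO(\mR_+)$. The function
\[
w_\alpha(t):=\frac{1+t}{1+\alpha(t)}
=\left(\frac1{1+t}+\frac t{1+t}e^{\omega_\alpha(t)}\right)^{-1}
\]
is an invertible element of $SO(\mR_+)$, and
$\widetilde\alpha'=(\alpha'w_\alpha^2)\circ\eta$. This proves the assertions on
$\widetilde\alpha$. Inequality \eqref{eq:mo} with
$\theta=\widetilde\alpha^{\pm1}$ gives $a\circ\alpha^{\pm1}\in QC(\mR_+)$. The
group property now follows from the chain rule.
\end{proof}

\subsection{Compactness of commutators}
Let $S_\mI$ be the Cauchy singular integral operator on $\mI$. The next result
is contained in \cite{KK03}; for shifts of the circle see also Muhly and Xia
\cite{MX95}.

\begin{thm}\label{th:KK}
Let $a\in QC(\mI)$, and let $\beta$ be an increasing bi-Lipschitz map of $\mI$
onto itself with $\beta'\in QC(\mI)$. Then $aS_\mI-S_\mI aI$ and
$W_\beta S_\mI-S_\mI W_\beta$ are compact on $L^2(\mI)$.
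\end{thm}

Let $\cA$ be the closed subalgebra of $\cB$ generated by $I$ and $S$.

\begin{cor}\label{co:commutators}
If $T\in\cF$ and $B\in\cA$, then $TB\simeq BT$.
\end{cor}
\begin{proof}
We argue as in \cite[Theorem~6.3]{KKL11a}. It suffices to take $m=1$, $B=S$,
and $T=aI$ or $T=W_\alpha$. The unitary map $f\mapsto(1-y)^{-1}f(\eta(y))$ of
$L^2(\mR_+)$ onto $L^2(\mI)$ transforms $S$, $aI$, and $W_\alpha$ into $S_\mI$,
$(a\circ\eta)I$, and $(w_\alpha\circ\eta)W_{\widetilde\alpha}$. By
Lemma~\ref{le:shifts} and Theorem~\ref{th:KK}, $TS-ST$ is compact on
$L^2(\mR_+)$. It is bounded on $L^r(\mR_+)$ for all $r\in(1,\infty)$, so it is
compact on $L^p(\mR_+)$ by Krasnosel'skii's theorem on interpolation of
compactness.
\end{proof}

\section{The ideal $\cH$ and the symbol}\label{sec:symbol}
\subsection{Mellin convolution operators}
Let $V(\mR)$ be the algebra of absolutely continuous functions $\varphi$ with
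$\|\varphi\|_V:=\|\varphi\|_\infty+\|\varphi'\|_1<\infty$. For
$\varphi\in V(\mR)$ and smooth $f$ with compact support in $\mR_+$, put
\begin{equation}\label{eq:Co}
(\Co(\varphi)f)(t):=\frac1{2\pi}\int_\mR
\varphi(x)\widehat f(x)t^{i(x+i/p)}dx,
\quad
\widehat f(x):=\int_0^\infty\frac{f(\tau)}{\tau^{i(x+i/p)}}\frac{d\tau}\tau.
\end{equation}
The isometry $f\mapsto e^{y/p}f(e^y)$ of $L^p(\mR_+)$ onto $L^p(\mR)$
transforms $\Co(\varphi)$ into the Fourier multiplier with symbol $\varphi$. We
need the following classical facts, going back to Stechkin and Duduchava; see
\cite[Theorems~4.1--4.3]{KKL11a}.

\begin{thm}\label{th:Mellin}
\begin{enumerate}
\item[{\rm(a)}] For every $p\in(1,\infty)$, the map
$\varphi\mapsto\Co(\varphi)$ is a bounded homomorphism of $V(\mR)$ into $\cA$.
\item[{\rm(b)}] We have $S=\Co(s_p)$ and $R=\Co(r_p)$, where
$s_p(x):=\coth[\pi(x+i/p)]$ and $r_p(x):=1/\sinh[\pi(x+i/p)]$.
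\item[{\rm(c)}] Every character of $\cA$ acts by
$\Co(\varphi)\mapsto\varphi(x)$ for some $x\in[-\infty,+\infty]$.
\item[{\rm(d)}] If $c$ is continuous with compact support in $\mR_+$ and
$\varphi\in C_0^\infty(\mR)$, then $c\Co(\varphi)\in\cK$.
\end{enumerate}
\end{thm}

By part (b), $P_\pm-P_\pm^2=P_+P_-=-R^2/4\in\cH$. Together with
Corollary~\ref{co:commutators}, this shows that every operator \eqref{eq:def-N}
satisfies
\begin{equation}\label{eq:NP}
P_\pm N-A_\pm P_\pm\in\cH,\quad NP_\pm-P_\pm A_\pm\in\cH.
\end{equation}

\subsection{Structure of the ideal $\cH$}
\begin{lem}\label{le:smoothing}
If $a\in QC(\mR_+)$ and $\varphi\in C_0^\infty(\mR)$, then
$a\Co(\varphi)\simeq a^\natural\Co(\varphi)$.
\end{lem}
\begin{proof}
On $L^p(\mR)$ the difference becomes $g\mapsto b\,(k*g)$, where $k$ is a
Schwartz function and $b(y):=(a-a^\natural)(e^y)$. Let $b_l$ equal $b$ for
$|y|>l$ and zero elsewhere. By Theorem~\ref{th:Mellin}(d), the operator
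$g\mapsto(b-b_l)(k*g)$ is compact. H\"older's inequality gives
\[
\|b_l\,(k*g)\|_p^p\le\|k\|_1^{p-1}\|g\|_p^p\,
\sup_{z\in\mR}\int_\mR|b_l(y)|^p|k(y-z)|\,dy.
\]
The supremum is at most a constant times $\sup_z\int_z^{z+1}|b_l(y)|\,dy$,
which tends to zero as $l\to\infty$ by Lemma~\ref{le:averages}(b).
\end{proof}

\begin{lem}\label{le:ideal}
The ideal $\cH$ is the closed linear span of $\cK$ and the operators
$c\Co(\varphi)$ with $c\in SO(\mR_+)^{m\times m}$ and
$\varphi\in C_0^\infty(\mR)$. It contains $\Co(\varphi)$ for every smooth
$\varphi\in V(\mR)$ with $\varphi(\pm\infty)=0$.
\end{lem}
\begin{proof}
Denote the closed span by $\cH_0$. Since $\Co(\varphi)=R\Co(\varphi/r_p)$ for
$\varphi\in C_0^\infty(\mR)$, we have $\cH_0\subset\cH$. A smooth function in
$V(\mR)$ vanishing at $\pm\infty$ is the limit in $V(\mR)$ of its smooth
truncations, so the corresponding operator is in $\cH_0$. In particular,
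$R\in\cH_0$. It remains to show that $\cH_0$ is an ideal of $\cF$.

By Lemma~\ref{le:smoothing}, $a\cH_0\subset\cH_0$ for
$a\in QC(\mR_+)^{m\times m}$. Corollary~\ref{co:commutators} gives
$Sc\Co(\varphi)\simeq c\Co(s_p\varphi)$, whence $S\cH_0\subset\cH_0$. For
$\varphi\in C_0^\infty(\mR)$, replace $t$ by $te^{\omega_\alpha(t)}$ in
\eqref{eq:Co} and expand the exponential. We get
\[
W_\alpha\Co(\varphi)=\sum_{j=0}^\infty\frac{\omega_\alpha^j}{j!}\Co(\varphi_j),
\quad
\varphi_j(x):=\big(i(x+i/p)\big)^j\varphi(x).
\]
The norms $\|\varphi_j\|_V$ grow at most exponentially, so the series converges
in $\cB$ and its sum is in $\cH_0$. As $W_\alpha cI=(c\circ\alpha)W_\alpha$, we
obtain $W_\alpha\cH_0\subset\cH_0$. Thus $\cH_0$ is a left ideal. It is also a
right ideal, because $c\Co(\varphi)T\simeq cT\Co(\varphi)$ for $T\in\cF$.
\end{proof}

\subsection{Construction of the symbol}
We use two standard descriptions of $n$-normality on the reflexive space
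$L^p_m$. An operator $T$ is $n$-normal if and only if there are $C>0$ and
$K\in\cK$ such that
\begin{equation}\label{eq:a-priori}
\|f\|\le C\|Tf\|+\|Kf\|\quad(f\in L^p_m).
\end{equation}
Equivalently, every weakly null sequence $\{f_k\}$ with $\|Tf_k\|\to0$
satisfies $\|f_k\|\to0$.

\begin{thm}\label{th:symbol}
For each $(\xi,x)\in\Delta\times\mR$ there is a homomorphism
$\sigma_{\xi,x}:\cF\to\mC^{m\times m}$ of norm one that vanishes on $\cK$,
satisfies \eqref{eq:symbol}, and maps $\Co(\varphi)$ to $\varphi(x)$ for
$\varphi\in V(\mR)$. If $T\in\cF$ is $n$-normal, then all matrices
$\sigma_{\xi,x}(T)$ are invertible and their inverses are bounded uniformly in
$(\xi,x)$.
\end{thm}
\begin{proof}
We pass to limit operators twice. The first passage follows \cite{KKL11b}.
Since $\mR_+$ is dense in the maximal ideal space of $SO(\mR_+)$, some net of
points $r\in\mR_+$ converges to $\xi$. This net tends to $0$ or to $\infty$.
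Consider the isometries $(V_rf)(t):=r^{1/p}f(rt)$. We claim that $V_rTV_r^{-1}$
has a strong limit $T_\xi$ for every $T\in\cF$.

The operators having such a limit form a closed algebra, on which
$T\mapsto T_\xi$ is a contractive homomorphism. So it suffices to examine the
generators. We have $K_\xi=0$ for $K\in\cK$ because $V_r^{-1}\to0$ weakly. The
operators $\Co(\varphi)$ commute with $V_r$. By \eqref{eq:averages},
$(aI)_\xi=a(\xi)I$. Finally,
\[
(V_rW_\alpha V_r^{-1}f)(t)=f(te^{\omega_\alpha(rt)}),
\]
and $\omega_\alpha(rt)\to\omega_\alpha(\xi)$ locally uniformly in $t\in\mR_+$.
Testing on continuous functions of compact support, we see that
$(W_\alpha)_\xi$ is the dilation $f\mapsto f(e^{\omega_\alpha(\xi)}\,\cdot)$.
The claim follows.

Now define isometric isomorphisms $Z_\eps:L^p(\mR,\mC^m)\to L^p_m$ by
\[
(Z_\eps g)(t):=\eps^{1/p}t^{i(x+i/p)}g(\eps\log t)\quad(\eps>0).
\]
The map $B\mapsto Z_\eps^{-1}BZ_\eps$ fixes constant matrices. It takes the
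dilation by $e^\omega$ to $g\mapsto e^{i\omega(x+i/p)}g(\cdot+\eps\omega)$,
which tends strongly to $e^{i\omega(x+i/p)}I$ as $\eps\to0$. It takes
$\Co(\varphi)$ to the Fourier multiplier with symbol
$\zeta\mapsto\varphi(x+\eps\zeta)$. These multipliers tend strongly to
$\varphi(x)I$ on $L^2(\mR)$ and are uniformly bounded on each $L^r(\mR)$,
$1<r<\infty$. By H\"older's inequality they converge strongly on $L^p(\mR)$
too. Hence, for every $T\in\cF$, the operators $Z_\eps^{-1}T_\xi Z_\eps$
converge strongly to the multiplication by a constant matrix. We take this
matrix as $\sigma_{\xi,x}(T)$, which proves the first assertion.

If \eqref{eq:a-priori} holds, the first passage to the limit gives
$\|f\|\le C\|T_\xi f\|$ and the second gives
$\|g\|\le C\|\sigma_{\xi,x}(T)g\|$. Thus $\|\sigma_{\xi,x}(T)^{-1}\|\le C$.
\end{proof}

\subsection{Adjoint operators}
Let $1/p+1/p'=1$. Adjoints are taken with respect to the usual sesquilinear
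pairing of $L_m^p$ and $L_m^{p'}$.

\begin{lem}\label{le:duality}
The map $T\mapsto T^*$ takes $\fA(G)$, $\cF$, and $\cH$ onto their counterparts
on $L^{p'}_m$, and $\sigma_{\xi,x}(T^*)=\sigma_{\xi,x}(T)^*$ for $T\in\cF$. If
$N$ has the form \eqref{eq:def-N}, then $N^*$ has the same form with
coefficients $A_\pm^*$.
\end{lem}
\begin{proof}
We have $S^*=S$, $R^*=-R$, and $W_\alpha^*=\beta'W_\beta$ with
$\beta:=\alpha^{-1}$. With Corollary~\ref{co:commutators}, this proves the
first and the last assertions. The formula for symbols need only be checked on
the generators. For $aI$ it is clear, and for $S$ it reads
$s_{p'}=\overline{s_p}$. Applying $\sigma_{\xi,0}$ to $W_\alpha W_\beta=I$
gives $\omega_\beta(\xi)=-\omega_\alpha(\xi)$. Since
$\beta'(\xi)=e^{\omega_\beta(\xi)}$, we obtain
\[
\sigma_{\xi,x}(W_\alpha^*)
=e^{-\omega_\alpha(\xi)}e^{-i\omega_\alpha(\xi)(x+i/p')}
=\overline{e^{i\omega_\alpha(\xi)(x+i/p)}}.\qedhere
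\]
\end{proof}

\section{Sufficient conditions}\label{sec:sufficiency}
\subsection{Division lemma}
For $T\in\cB$, let $\cL(T)$ be the closure of $\{BT+K:B\in\cB,\ K\in\cK\}$. It
is a left ideal of $\cB$.

\begin{lem}\label{le:division}
Suppose $T\in\cF$ and $\det\sigma_{\xi,x}(T)\ne0$ for all
$(\xi,x)\in\Delta\times\mR$. Then $\cH\subset\cL(T)$. Consequently, if
$f_k\to0$ weakly and $\|Tf_k\|\to0$, then $\|Hf_k\|\to0$ for every $H\in\cH$.
\end{lem}
\begin{proof}
By Lemma~\ref{le:ideal}, it suffices to show that $\Co(\varphi)\in\cL(T)$ for
$\varphi\in C_0^\infty(\mR)$. Choose $\psi\in C_0^\infty(\mR)$ with
$\psi\varphi=\varphi$.

Let $\cF_1,\cH_1,\cK_1$ denote $\cF,\cH,\cK$ for $m=1$. Then $T$ is a matrix
over $\cF_1$, and the symbol acts entrywise. By Lemma~\ref{le:ideal} and
Corollary~\ref{co:commutators}, the unital Banach algebra
$\cC:=(\mC I+\cH_1)/\cK_1$ is commutative. Write $B^\pi:=B+\cK_1$. The cosets
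of the entries of $\Co(\psi)T$ form a matrix $\mathbf t$ over $\cC$. We claim
that no character of $\cC$ vanishes on both $\det\mathbf t$ and
$(I-\Co(\psi))^\pi$.

Let $\chi$ be a character with $\chi(\Co(\psi)^\pi)=1$. Since $\Co(\psi)$ is
central in $\cF_1$ modulo $\cK_1$, the formula
\[
\widetilde\chi(B):=\chi\big((B\Co(\psi))^\pi\big)
\]
defines a character of $\cF_1$, and $\widetilde\chi(B)=\chi(B^\pi)$ for
$B\in\cH_1$. Its restriction $\xi$ to $SO(\mR_+)$ belongs to $\Delta$ by
Theorem~\ref{th:Mellin}(d). By Theorem~\ref{th:Mellin}(c), its restriction to
$\cA$ is the evaluation at a point $x$. Here $\psi(x)=1$, so $x\in\mR$. By
Lemma~\ref{le:ideal}, $\widetilde\chi=\sigma_{\xi,x}$ on $\cH_1$. Hence
$\chi(\det\mathbf t)=\det\sigma_{\xi,x}(T)\ne0$, as claimed.

It follows that there are $z_1,z_2\in\cC$ with
\[
z_1\det\mathbf t+z_2(I-\Co(\psi))^\pi=I^\pi.
\]
Multiplying by $\Co(\varphi)^\pi$, we get
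$\Co(\varphi)^\pi=\Co(\varphi)^\pi z_1\det\mathbf t$. The scalar matrix
$\det\mathbf t$ equals $(\operatorname{adj}\mathbf t)\mathbf t$. Therefore
$\Co(\varphi)\simeq B\Co(\psi)T$ on $L^p_m$ for some $B\in\cB$.
\end{proof}

\subsection{Sufficiency for arbitrary groups}
\begin{thm}\label{th:sufficiency}
Let $N$ be given by \eqref{eq:def-N} and satisfy condition {\rm(ii)} of
Theorem~{\rm\ref{th:main}}. If both operators $A_\pm$ are $n$-normal (resp.\
$d$-normal, left Fredholm, right Fredholm), then so is $N$.
\end{thm}
\begin{proof}
By Lemma~\ref{le:division} and \eqref{eq:NP}, $A_\pm P_\pm\in\cL(N)$.

Suppose $A_\pm$ are $n$-normal. If $f_k\to0$ weakly and $\|Nf_k\|\to0$, then
$\|A_\pm P_\pm f_k\|\to0$. Hence $\|P_\pm f_k\|\to0$, and so $\|f_k\|\to0$.
Thus $N$ is $n$-normal.

Suppose $A_\pm$ are left Fredholm. Then $P_\pm\in\cL(N)$, whence $I\in\cL(N)$.
So $\|I-BN-K\|<1$ for some $B\in\cB$ and $K\in\cK$. Then $BN+K$ is invertible,
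and $N$ is left Fredholm.

The other two cases follow from Lemma~\ref{le:duality}.
\end{proof}

\section{Necessary conditions for non-expanding groups}\label{sec:necessity}
\subsection{Amenable groups}
\begin{thm}[Connes, Feldman, Weiss \cite{CFW81}]\label{th:CFW}
Let a countable amenable group act on a standard measure space by Borel maps
preserving null sets. After removal of an invariant null set, the orbit
equivalence relation is an increasing union of Borel equivalence relations with
finite classes.
\end{thm}

\begin{lem}\label{le:amenable}
Every amenable group of shifts is non-expanding.
\end{lem}
\begin{proof}
Let $F$ be a finite subset of the group and let $0<|Y|<\infty$. Apply
Theorem~\ref{th:CFW} to the subgroup generated by $F$, and let $\ell_k(t)$ be
the least element of the class of $t$ in the $k$th relation. The function
$\ell_k$ is measurable and has finite level sets. Hence
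$|\{t\in Y:\ell_k(t)\le r\}|$ is continuous in $r$, and one of these sets, say
$E_k$, has measure $|Y|/2$. Up to a null set,
\[
\partial_F^YE_k\subset
\bigcup_{\alpha\in F}\{t\in Y:\ell_k(t)\ne\ell_k(\alpha^{-1}(t))\}.
\]
The sets on the right decrease to a null set. Thus $|\partial_F^YE_k|\to0$, and
\eqref{eq:expansion} fails for every $\kappa>0$.
\end{proof}

\subsection{Partitions with small boundary}
A set $F$ of shifts is \textit{symmetric} if $\alpha^{-1}\in F$ whenever
$\alpha\in F$. The next proof uses an exhaustion argument of a kind familiar
from the study of strong ergodicity; compare \cite{M18}.

\begin{lem}\label{le:partition}
Let $F$ be a finite symmetric subset of a non-expanding group, let
$0<|Y|<\infty$, and let $\eps>0$. There are a countable partition of $Y$ into
sets of measure at most $\eps$ and a set $D\subset Y$ with $|D|\le\eps$ such
that
\begin{equation}\label{eq:same-piece}
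t\text{ and }\alpha(t)\text{ lie in the same piece if }
\alpha\in F\text{ and }t,\alpha(t)\in Y\setminus D.
\end{equation}
\end{lem}
\begin{proof}
Fix $\kappa>0$. We choose disjoint sets $E_\iota$ by transfinite recursion. Put
$Y_\iota:=Y\setminus\bigcup_{\iota'<\iota}E_{\iota'}$. As long as
$|Y_\iota|>0$, the failure of \eqref{eq:expansion} provides a set
$E_\iota\subset Y_\iota$ with
\[
0<|E_\iota|\le|Y_\iota|/2,\quad
|\partial_F^{Y_\iota}E_\iota|<\kappa|E_\iota|.
\]
The process stops at a countable ordinal and leaves a null set, which we take
as one more piece. Let $D$ be the union of this null set and all the sets
$\partial_F^{Y_\iota}E_\iota$. Then $|D|\le\kappa|Y|$. Suppose $t\in E_\iota$
and $\alpha(t)\in E_{\iota'}$ with $\alpha\in F$. If $\iota<\iota'$, then
$\alpha(t)\in\partial_F^{Y_\iota}E_\iota\subset D$. If $\iota'<\iota$, then
$t\in D$ by the symmetry of $F$. So \eqref{eq:same-piece} holds, and all pieces
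have measure at most $|Y|/2$.

Apply the same construction to each piece of positive measure, and add the new
exceptional sets to $D$. After $l$ rounds, \eqref{eq:same-piece} still holds,
the pieces have measure at most $2^{-l}|Y|$, and $|D|\le l\kappa|Y|$. It
remains to choose first $l$ and then $\kappa$.
\end{proof}

\subsection{Almost invariant signs}
Asymptotically invariant sequences are a classical tool of ergodic theory; see
\cite{JS87}. We need one in the following form.

\begin{lem}\label{le:signs}
Let $G$ be a countable non-expanding subgroup of $QCS(\mR_+)$. There are
measurable functions $u_k:\mR_+\to\{-1,1\}$ and functions
$q_\pm\in L^\infty(\mR_+)$ with $\operatorname{Re}q_\pm=1/2$ such that, for
every $f\in L^p_m$,
\begin{enumerate}
\item[{\rm(a)}] $u_kf\to0$ weakly;
\item[{\rm(b)}] $\|Au_kf-u_kAf\|\to0$ for all $A\in\fA(G)$;
\item[{\rm(c)}] $\|Hu_kf\|\to0$ for all $H\in\cH$;
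\item[{\rm(d)}] $u_kP_\pm u_kf\to q_\pm f$ weakly.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F_k$ be finite symmetric sets increasing to $G$, and let $J_1,J_2,\dots$
be the bounded subintervals of $\mR_+$ with rational endpoints. Apply
Lemma~\ref{le:partition} with $F=F_k$, $Y=(0,k)$, and $\eps=k^{-3}$. Denote the
pieces by $E_j$ and the exceptional set by $D_k$. If $\delta_j=\pm1$ are
independent symmetric random signs, then the expectation of
\[
\sum_{l=1}^k\Big(\sum_j\delta_j|E_j\cap J_l|\Big)^2
\]
is at most $k\sum_j|E_j|^2\le1/k$. Fix signs for which this sum is at most
$1/k$. Put $u_k:=\delta_j$ on $E_j$ and $u_k:=1$ on $[k,\infty)$.

(a) We have $\int_{J_l}u_k\,dt\to0$ for every $l$. Hence $u_k\to0$ in the
weak-star topology of $L^\infty(\mR_+)$, which gives (a).

(b) Let $\alpha\in G$ and let $J\subset\mR_+$ be a bounded interval. For large
$k$, \eqref{eq:same-piece} shows that $u_k\circ\alpha=u_k$ on $J$ outside the
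set $D_k\cup\alpha^{-1}(D_k)$, whose measure tends to zero. Therefore
\[
W_\alpha u_kf-u_kW_\alpha f=(u_k\circ\alpha-u_k)W_\alpha f\to0
\]
in norm. This gives (b) for the sums \eqref{eq:finite-sums}, and then for their
norm limits.

(c) By Lemma~\ref{le:ideal}, Corollary~\ref{co:commutators}, and
Theorem~\ref{th:Mellin}(d), $HcI$ is compact for every continuous scalar
function $c$ with compact support in $\mR_+$. So (c) follows from (a) for
compactly supported $f$, and by density for all $f$.

(d) We may assume $m=1$. The space $L^p(\mR_+)$ is separable and reflexive.
Passing to a subsequence, we may therefore assume that $u_kP_\pm u_kI\to Q_\pm$
in the weak operator topology. For $c$ as above, the commutator of $cI$ and
$u_kP_\pm u_kI$ equals $u_k(cP_\pm-P_\pm cI)u_kI$. It tends strongly to zero by
(a) and Corollary~\ref{co:commutators}. Thus $Q_\pm$ commute with all these
operators $cI$ and, by weak-star density, with all multiplication operators.
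Hence $Q_\pm=q_\pm I$ with $q_\pm\in L^\infty(\mR_+)$.

The operator $S$ maps real functions to purely imaginary ones, so
\begin{equation}\label{eq:real-part}
\operatorname{Re}(P_\pm g)=g/2\quad\text{for real }g.
\end{equation}
As $u_k$ is real and $u_k^2=1$, we get $\operatorname{Re}(u_kP_\pm u_kf)=f/2$
for real $f$. In the limit, $\operatorname{Re}q_\pm=1/2$.
\end{proof}

\subsection{Recovering the functional coefficients}
\begin{thm}\label{th:necessity}
Let $N$ be given by \eqref{eq:def-N} with non-expanding groups $G_\pm$. Then
\begin{equation}\label{eq:norm-estimate}
\|A_\pm\|\le2\|P_\pm\|\,\|N\|.
\end{equation}
If $N$ is $n$-normal (resp.\ $d$-normal, left Fredholm, right Fredholm), then
$A_\pm$ are bounded below (resp.\ surjective, left invertible, right
invertible).
\end{thm}
\begin{proof}
We treat $A_+$; the proof for $A_-$ is the same. There is a countable subgroup
$G\subset G_+$ with $A_+\in\fA(G)$, and it is non-expanding. Take $u_k$ and
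$q_+$ from Lemma~\ref{le:signs}. Since $|q_+|\ge1/2$, part (d) of that lemma
gives
\begin{equation}\label{eq:lower}
\|f\|\le2\liminf_{k\to\infty}\|P_+u_kf\|\quad(f\in L^p_m).
\end{equation}
By \eqref{eq:NP} and parts (b) and (c),
\begin{equation}\label{eq:intertwining}
\|NP_+u_kf-P_+u_kA_+f\|\to0\quad(f\in L^p_m).
\end{equation}
Applying \eqref{eq:lower} to $A_+f$ and using \eqref{eq:intertwining}, we
obtain \eqref{eq:norm-estimate}.

Suppose $N$ is $n$-normal. Apply \eqref{eq:a-priori} with $T=N$ to the weakly
null sequence $P_+u_kf$. In view of \eqref{eq:lower} and
\eqref{eq:intertwining},
\[
\|f\|\le2C\limsup_{k\to\infty}\|NP_+u_kf\|\le2C\|P_+\|\,\|A_+f\|.
\]
So $A_+$ is bounded below.

Suppose $BN\simeq I$. Then \eqref{eq:intertwining} yields
\[
\|u_kBP_+u_kA_+f-u_kP_+u_kf\|\to0\quad(f\in L^p_m).
\]
A subsequence of $u_kBP_+u_kI$ converges in the weak operator topology to some
$B_0\in\cB$, and $B_0A_+=q_+I$. Thus $q_+^{-1}B_0$ is a left inverse of $A_+$.

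The other two cases follow from Lemma~\ref{le:duality}.
\end{proof}

\begin{cor}\label{co:algebra}
Let $G\subset QCS(\mR_+)$ be a non-expanding group. Every operator in the
Banach algebra generated by $\fA(G)$, $S$, and $\cK$ has a unique
representation \eqref{eq:def-N} with $G_\pm=G$.
\end{cor}
\begin{proof}
By Corollary~\ref{co:commutators} and the relations
$P_\pm-P_\pm^2=P_+P_-\in\cH$, the operators \eqref{eq:def-N} form an algebra.
It contains $\fA(G)$, $S$, and $\cK$. Estimate \eqref{eq:norm-estimate} shows
that it is closed and that the representation is unique.
\end{proof}

\section{Functional operators for expanding groups}\label{sec:expanding}
\subsection{Spectral gap}
The arguments of this subsection are known in the theory of Markov operators;
see \cite{LS88} and, for group actions, \cite{LVZ}. We give them in the form
needed below. Throughout this section $m=1$.

Let $F$ be a finite symmetric set of shifts and let $\varrho\ge0$ be a nonzero
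integrable function on $\mR_+$. Put
\[
d\nu:=\varrho\,dt,\quad Y:=\{\varrho>0\},\quad Y_\alpha:=Y\cap\alpha^{-1}(Y),
\]
and assume that $(\varrho\circ\alpha)/\varrho$ is bounded on $Y_\alpha$ for
every $\alpha\in F$. Let $c_\alpha:=1+\alpha'(\varrho\circ\alpha)/\varrho$ on
$Y_\alpha$ and $c_\alpha:=0$ elsewhere. The operators
\begin{equation}\label{eq:L}
Lf:=\sum_{\alpha\in F}c_\alpha(f-f\circ\alpha),
\quad
\Pi f:=\frac{\chi_Y}{\nu(Y)}\int_Yf\,d\nu
\end{equation}
are bounded on $L^r(\nu)$ for $1\le r\le\infty$. Here $\chi_Y$ is the
characteristic function of $Y$. A change of variables and the symmetry of $F$
show that
\[
\langle Lf,f\rangle_{L^2(\nu)}=\cE_\varrho(f)
:=\sum_{\alpha\in F}\int_{Y_\alpha}|f\circ\alpha-f|^2d\nu.
\]
Consider the Poincar\'e inequality
\begin{equation}\label{eq:Poincare}
\|f-\Pi f\|_{L^2(\nu)}^2\le C\cE_\varrho(f)\quad(f\in L^2(\nu)).
\end{equation}

\begin{lem}\label{le:Cheeger}
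If $Y$ and $F$ satisfy \eqref{eq:expansion}, then \eqref{eq:Poincare} holds for
$\varrho=\chi_Y$.
\end{lem}
\begin{proof}
Let $g\in L^2(Y)$, $g\ge0$, and $|\{g>0\}|\le|Y|/2$. For $r>0$ we have
\[
\partial_F^Y\{g^2>r\}\subset
\bigcup_{\alpha\in F}\{t\in Y_\alpha:g^2(t)\le r<g^2(\alpha(t))\}.
\]
Integrate \eqref{eq:expansion} over $r$ and use the Cauchy--Schwarz inequality:
\[
\kappa\|g\|_2^2\le\sum_{\alpha\in F}\int_{Y_\alpha}|g^2\circ\alpha-g^2|\,dt
\le C_1\cE_\varrho(g)^{1/2}\|g\|_2.
\]
Hence $\|g\|_2^2\le(C_1/\kappa)^2\cE_\varrho(g)$. If $f$ is real and $\mu$ is a
median of $f$ on $Y$, this applies to the positive and negative parts $g$ of
$f-\mu$. Each of them satisfies $\cE_\varrho(g)\le\cE_\varrho(f)$. Since
$\|f-\Pi f\|_2\le\|f-\mu\|_2$, we get \eqref{eq:Poincare}. For complex $f$,
treat the real and imaginary parts separately.
\end{proof}

\begin{lem}\label{le:Markov}
If \eqref{eq:Poincare} holds and $\theta>0$ is small enough, then
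$(I-\theta L)^k\to\Pi$ in the norm of $\cB(L^p(\nu))$. The operator $L$ is
Fredholm on $L^p(\nu)$ with one-dimensional kernel and cokernel.
\end{lem}
\begin{proof}
Choose $\theta$ with $\theta\sum_\alpha c_\alpha\le1$ and
$\theta\|L\|_{\cB(L^2(\nu))}\le1$, and put $T:=I-\theta L$. The value $(Tf)(t)$
is a convex combination of values of $f$, so $T$ is a contraction on
$L^\infty(\nu)$. Being self-adjoint on $L^2(\nu)$, it is also a contraction on
$L^1(\nu)$. By \eqref{eq:Poincare} and the spectral theorem, $T^k\to\Pi$ in
$\cB(L^2(\nu))$. The Riesz--Thorin theorem gives the convergence in
$\cB(L^p(\nu))$. We have $L\Pi=\Pi L=0$. The restriction of $T$ to $\ker\Pi$
has spectral radius less than one, so $L$ is invertible on $\ker\Pi$. This
proves the last assertion.
\end{proof}

\subsection{Making coefficients quasicontinuous}
The coefficients $c_\alpha$ are in general only measurable. To correct this we
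use the following result. Recall that $QC$ on the unit circle is the algebra of
bounded functions of vanishing mean oscillation \cite{S75}.

\begin{thm}[Wolff \cite{W82}]\label{th:Wolff}
For every bounded measurable function $h$ on the unit circle there is an outer
function $v\in QC\cap H^\infty$ such that $vh\in QC$.
\end{thm}

\begin{cor}\label{co:Wolff}
For every countable set of functions $b_l\in L^\infty(\mR_+)$ there is a
function $w\in QC(\mR_+)$ such that $w>0$ a.e.\ and $wb_l\in QC(\mR_+)$ for all
$l$.
\end{cor}
\begin{proof}
We work on $\mI$, regarded as an arc of the circle. Choose characteristic
functions $\chi_1,\chi_2,\dots$ whose closed linear span in $L^\infty(\mI)$
contains all $b_l\circ\eta$, and put $h:=\sum_j3^{-j}\chi_j$. Then
$0\le h\le1$ and
\[
|\chi_j(y)-\chi_j(z)|\le2\cdot3^j|h(y)-h(z)|.
\]
By Theorem~\ref{th:Wolff}, there is a function $v$ with $v\ne0$ a.e.\ and
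$v,vh\in QC(\mI)$. We have
\[
\begin{split}
|(v\chi_j)(y)&-(v\chi_j)(z)|
\le|v(y)-v(z)|+2\cdot3^j|v(y)|\,|h(y)-h(z)|
\\
&\le(1+2\cdot3^j)|v(y)-v(z)|+2\cdot3^j|(vh)(y)-(vh)(z)|.
\end{split}
\]
Hence $v\chi_j\in QC(\mI)$ for all $j$, and $w:=|v|^2\circ\eta^{-1}$ has the
required properties.
\end{proof}

\subsection{A rank one projection in $\fA(G)$}
\begin{thm}\label{th:rank-one}
If $G\subset QCS(\mR_+)$ is an expanding group, then $\fA(G)$ contains a
projection of rank one.
\end{thm}
\begin{proof}
Take $Y$ and $F$ as in \eqref{eq:expansion}. Enlarging $F$, we may assume that
it is symmetric. Let $\varrho=\chi_Y$, and regard \eqref{eq:L} as operators on
$L^p(\mR_+)$. By Lemmas~\ref{le:Cheeger} and~\ref{le:Markov}, the operators
$T_k:=\chi_Y(I-\theta L)^k\chi_YI$ converge in norm to $\Pi$. Each $T_k$ is a
finite sum of terms $bW_\alpha$ with $b\in L^\infty(\mR_+)$ and $\alpha\in G$.
Apply Corollary~\ref{co:Wolff} to the set of all these coefficients. Then
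$wT_k\in\fA(G)$, and hence $w\Pi\in\fA(G)$. Finally, $(w\Pi)^2=\lambda w\Pi$
with $\lambda:=|Y|^{-1}\int_Yw\,dt>0$. So $\lambda^{-1}w\Pi$ is the required
projection.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{th:main}}
Part (a), in all its versions, follows from Theorem~\ref{th:sufficiency}. In
part (b), condition (ii) is necessary by Theorem~\ref{th:symbol} and
Lemma~\ref{le:duality}, and the appropriate version of (i) is necessary by
Theorem~\ref{th:necessity}. Amenable groups are covered by
Lemma~\ref{le:amenable}.

It suffices to prove (c) for $m=1$, since scalar operators act componentwise on
$L^p_m$. Suppose $G_+$ is expanding; the case of $G_-$ is symmetric. By
Theorem~\ref{th:rank-one}, there are finite sums $K_k\in\fA(G_+)$ of the form
\eqref{eq:finite-sums} that converge in norm to a projection $K$ of rank one.
The Riesz projections of $K_k$ for the circle $|z-1|=1/2$ converge to $K\ne0$.
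So, for large $k$, the spectrum of $K_k$ contains a point $\lambda$ with
$|\lambda|>1/2$, while both $K_k-K$ and $(K_k-K)P_+$ have norm less than $1/2$.
Fix such $k$ and $\lambda$, and put
\[
A_+:=\lambda I-K_k,\quad A_-:=\lambda I.
\]
Both $A_+$ and $A_+P_++A_-P_-=\lambda I-K_kP_+$ are compact perturbations of
invertible operators. Hence they are Fredholm of index zero. As $A_+$ is not
invertible, it is neither injective nor surjective. Thus every version of (i)
fails.
\qed

\subsection{Proof of Theorem~\ref{th:example}}
We use the existence of continuous monotone expanders.

\begin{thm}[Bourgain, Yehudayoff {\cite{BY13}}; see also \cite{BIS17}]
\label{th:BY}
There are $\kappa>0$ and finitely many increasing M\"obius maps
$\psi_j:J_j\to[0,1]$, defined on segments $J_j\subset[0,1]$, such that
\[
\Big|\bigcup_j\psi_j(E\cap J_j)\Big|\ge(1+\kappa)|E|
\]
for all measurable $E\subset[0,1]$ with $|E|\le1/2$.
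\end{thm}

Translate these maps to $[1,2]$, and extend them to $C^\infty$ diffeomorphisms
of $\mR_+$ equal to the identity outside $[1/2,3]$. Let $F$ consist of these
diffeomorphisms, the map $t\mapsto2t$, and all their inverses. Then $[1,2]$ and
$F$ satisfy \eqref{eq:expansion}.

We claim that \eqref{eq:Poincare} holds for $\varrho(t):=(1+t)^{-2}$. Let
$f\in L^2(\nu)$. Subtracting a constant, we may assume that $\int_1^2f\,dt=0$.
For $k\in\mZ$, define $x_k,d_k\ge0$ by
\[
x_k^2:=2^{-|k|}\int_{2^k}^{2^{k+1}}|f(t)|^2\frac{dt}t,
\quad
d_k^2:=2^{-|k|}\int_{2^k}^{2^{k+1}}|f(2t)-f(t)|^2\frac{dt}t.
\]
On $[2^k,2^{k+1}]$ the function $t\varrho(t)$ is comparable to $2^{-|k|}$,
uniformly in $k$. Hence $\sum_kx_k^2$ is comparable to $\|f\|^2_{L^2(\nu)}$,
and $\sum_kd_k^2\le C\cE_\varrho(f)$. Lemma~\ref{le:Cheeger} for the segment
$[1,2]$ gives $x_0^2\le C\cE_\varrho(f)$. By the triangle inequality,
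\[
x_{k+1}\le2^{-1/2}x_k+d_k\quad(k\ge0),
\qquad
x_k\le2^{-1/2}x_{k+1}+d_k\quad(k<0).
\]
Taking $\ell^2$ norms, we obtain for each choice of sign
\[
(1-2^{-1/2})\Big(\sum_{\pm k\ge0}x_k^2\Big)^{1/2}
\le x_0+\Big(\sum_{k\in\mZ}d_k^2\Big)^{1/2}.
\]
Since $\|f-\Pi f\|_{L^2(\nu)}\le\|f\|_{L^2(\nu)}$, the claim follows.

Multiplication by $\varrho^{1/p}$ is an isometry of $L^p(\nu)$ onto
$L^p(\mR_+)$. Let $\delta(t):=8t$. By Lemma~\ref{le:Markov}, the operator
\[
A:=\varrho^{1/p}L\varrho^{-1/p}W_\delta
=\sum_{\alpha\in F}c_\alpha\bigg(W_\delta-
\Big(\frac{\varrho}{\varrho\circ\alpha}\Big)^{1/p}W_{\delta\circ\alpha}\bigg)
\]
is Fredholm on $L^p(\mR_+)$ with one-dimensional kernel and cokernel. Each
$\alpha\in F$ is smooth and is linear near $0$ and near $\infty$. So the
coefficients are smooth, real, and have finite limits at $0$ and $\infty$.
Finally, $\alpha(t)\ge t/6$ for $\alpha\in F$. Therefore the shifts $\delta$
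and $\delta\circ\alpha$ have no fixed points in $\mR_+$.
\qed

\subsection{Proof of Theorem~\ref{th:real}}
Sufficiency follows from Theorem~\ref{th:sufficiency}. By
Lemma~\ref{le:duality}, it is enough to prove necessity for $n$-normal $N$. In
this case Theorem~\ref{th:symbol} gives (ii) and a uniform bound for
$\sigma_{\xi,x}(N)^{-1}$. We show that $A_+$ is $n$-normal.

Fix $(\xi,x)\in\Delta\times\mR$. The function $y\mapsto\sigma_{\xi,y}(A_+)$ is
a uniform limit of finite linear combinations of exponentials $e^{i\omega y}$,
$\omega\in\mR$, with matrix coefficients. So it is almost periodic, and there
are $y_k\to+\infty$ with $\sigma_{\xi,y_k}(A_+)\to\sigma_{\xi,x}(A_+)$. By
Lemma~\ref{le:ideal} and the equality $s_p(+\infty)=1$, we have
$\sigma_{\xi,y_k}(N-A_+)\to0$. Thus $\sigma_{\xi,x}(A_+)$ is a limit of
matrices with uniformly bounded inverses, and hence it is invertible.
Therefore Lemma~\ref{le:division} applies to $T=A_+$.

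Let $f_k\to0$ weakly and $\|A_+f_k\|\to0$. By the hypothesis on $A_+$, the real
and imaginary parts of $f_k$ have the same two properties, so we may assume
that $f_k$ is real. Lemma~\ref{le:division} and \eqref{eq:NP} give
$\|NP_+f_k\|\to0$. Since $N$ is $n$-normal, $\|P_+f_k\|\to0$. By
\eqref{eq:real-part}, $\|f_k\|\to0$. Hence $A_+$ is $n$-normal. The proof for
$A_-$ is the same, with $y_k\to-\infty$.
\qed

\begin{thebibliography}{99}

\bibitem{AL94}
A. Antonevich and A. Lebedev,
\textit{Functional Differential Equations. I. $C^*$-Theory}.
Longman, Harlow, 1994.

\bibitem{BFK07}
M. A. Bastos, C. A. Fernandes, and Yu. I. Karlovich,
\textit{Spectral measures in $C^*$-algebras of singular integral operators with
shifts}. J. Funct. Anal. \textbf{242} (2007), 86--126.

\bibitem{BFK18}
M. A. Bastos, C. A. Fernandes, and Yu. I. Karlovich,
\textit{A $C^*$-algebra of singular integral operators with shifts and
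piecewise quasicontinuous coefficients}.
Oper. Theory Adv. Appl. \textbf{267} (2018).

\bibitem{BY13}
J. Bourgain and A. Yehudayoff,
\textit{Expansion in $SL_2(\mR)$ and monotone expanders}.
Geom. Funct. Anal. \textbf{23} (2013), 1--41.

\bibitem{BIS17}
R. Boutonnet, A. Ioana, and A. Salehi Golsefidy,
\textit{Local spectral gap in simple Lie groups and applications}.
Invent. Math. \textbf{208} (2017), 715--802.

\bibitem{CFW81}
A. Connes, J. Feldman, and B. Weiss,
\textit{An amenable equivalence relation is generated by a single
transformation}. Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem{FTK17}
G. Fern\'andez-Torres and Yu. I. Karlovich,
\textit{Fredholmness of nonlocal singular integral operators with slowly
oscillating data}. In: Integral Methods in Science and Engineering, Vol.~1,
Birkh\"auser, 2017.

\bibitem{JS87}
V. F. R. Jones and K. Schmidt,
\textit{Asymptotically invariant sequences and approximate finiteness}.
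Amer. J. Math. \textbf{109} (1987), 91--114.

\bibitem{KK03}
A. Yu. Karlovich and Yu. I. Karlovich,
\textit{Compactness of commutators arising in the Fredholm theory of singular
integral operators with shifts}. In: Factorization, Singular Operators and
Related Problems, Kluwer, Dordrecht, 2003, 111--129.

\bibitem{KKL11a}
A. Yu. Karlovich, Yu. I. Karlovich, and A. B. Lebre,
\textit{Sufficient conditions for Fredholmness of singular integral operators
with shifts and slowly oscillating data}.
Integr. Equ. Oper. Theory \textbf{70} (2011), 451--483; arXiv:1009.5656.

\bibitem{KKL11b}
A. Yu. Karlovich, Yu. I. Karlovich, and A. B. Lebre,
\textit{Necessary conditions for Fredholmness of singular integral operators
with shifts and slowly oscillating data}.
Integr. Equ. Oper. Theory \textbf{71} (2011), 29--53; arXiv:1010.5336.

\bibitem{KKL17a}
A. Yu. Karlovich, Yu. I. Karlovich, and A. B. Lebre,
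\textit{Necessary Fredholm conditions for weighted singular integral operators
with shifts and slowly oscillating data}.
J. Integral Equations Appl. \textbf{29} (2017), 365--399.

\bibitem{KKL17b}
A. Yu. Karlovich, Yu. I. Karlovich, and A. B. Lebre,
\textit{The index of weighted singular integral operators with shifts and
slowly oscillating data}. J. Math. Anal. Appl. \textbf{450} (2017), 606--630.

\bibitem{KKL18a}
A. Yu. Karlovich, Yu. I. Karlovich, and A. B. Lebre,
\textit{Semi-Fredholmness of weighted singular integral operators with shifts
and slowly oscillating data}. arXiv:1705.10247.

\bibitem{KKL18b}
A. Yu. Karlovich, Yu. I. Karlovich, and A. B. Lebre,
\textit{Criteria for $n(d)$-normality of weighted singular integral operators
with shifts and slowly oscillating data}.
Proc. London Math. Soc. \textbf{116} (2018), 997--1027.

\bibitem{K21}
Yu. I. Karlovich,
\textit{On Mellin pseudodifferential operators with quasicontinuous symbols}.
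Math. Methods Appl. Sci. \textbf{44} (2021).

\bibitem{KS04}
Yu. I. Karlovich and B. Silbermann,
\textit{Fredholmness of singular integral operators with discrete
subexponential groups of shifts on Lebesgue spaces}.
Math. Nachr. \textbf{272} (2004), 55--94.

\bibitem{KL94}
V. G. Kravchenko and G. S. Litvinchuk,
\textit{Introduction to the Theory of Singular Integral Operators with Shift}.
Kluwer, Dordrecht, 1994.

\bibitem{LS88}
G. F. Lawler and A. D. Sokal,
\textit{Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a
generalization of Cheeger's inequality}.
Trans. Amer. Math. Soc. \textbf{309} (1988), 557--580.

\bibitem{LVZ}
K. Li, F. Vigolo, and J. Zhang,
\textit{A Markovian and Roe-algebraic approach to asymptotic expansion in
measure}. arXiv:2008.12572.

\bibitem{M18}
A. Marrakchi,
\textit{Strongly ergodic actions have local spectral gap}.
Proc. Amer. Math. Soc. \textbf{146} (2018), 3887--3893.

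\bibitem{MX95}
P. S. Muhly and J. Xia,
\textit{Calder\'on--Zygmund operators, local mean oscillation and certain
automorphisms of the Toeplitz algebra}.
Amer. J. Math. \textbf{117} (1995), 1157--1201.

\bibitem{S75}
D. Sarason,
\textit{Functions of vanishing mean oscillation}.
Trans. Amer. Math. Soc. \textbf{207} (1975), 391--405.

\bibitem{W82}
T. H. Wolff,
\textit{Two algebras of bounded functions}.
Duke Math. J. \textbf{49} (1982), 321--328.

\end{thebibliography}
\end{document}
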